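# Minimal flows of automorphism groups: independence on disjoint supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let **F** be a homogeneous structure with no algebraicity, in a relational language of any arity. We show that either **F** carries a proper descending chain of invariant sets with pairwise disjoint parameters, or every minimal flow of Aut(**F**) has the following property: nonempty open sets with disjoint supports always meet. In the second case **F** is Ramsey for families of disjoint copies, and its group has no nontrivial tame minimal flow. No order, expansion, measure or ω-categoricity is assumed.

## 1. Introduction

In [NVT], Nguyen Van Thé extended the correspondence of Kechris, Pestov and Todorcevic [KPT] to precompact expansions, and asked whether a finite language always admits a finite Ramsey expansion. Evans, Hubička and Nešetřil [EHN] found an ω-categorical structure with no precompact Ramsey expansion. Recently Bodirsky, Hubička and Konečný [BHK] found one in a finite relational language. A description of the universal minimal flow by a precompact expansion is therefore not always available, and one would like to know what can be said about minimal flows without it.

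The main problem left in this direction is whether binary languages admit Ramsey expansions [BHK, Question 1]. **We do not solve it.** The present paper proves a more limited theorem, valid in all arities, which controls colourings of disjoint copies and says nothing about overlapping ones.

Throughout, **F** is a countably infinite homogeneous relational structure with universe $F$, and $G=\mathrm{Aut}(\mathbf F)$. For finite $A\subset F$, we write $G_A$ for the pointwise stabilizer of $A$. We assume that **F** has *no algebraicity*: every $G_A$-orbit outside $A$ is infinite. A tuple *avoids* a set when none of its entries lies in that set. A *flow* is a continuous action of $G$ on a nonempty compact Hausdorff space. A finite set $A$ is a *support* of an open subset $O$ of a flow when $G_A\cdot O=O$.

**Definition 1.** Let $\mathcal B$ be a $G$-orbit of finite injective tuples. A *chain* on $\mathcal B$ is a sequence $(W_i,S_i)_{i\in\mathbb N}$ such that:

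1. the $W_i$ are pairwise disjoint finite subsets of $F$;
2. $S_i$ is a nonempty $G_{W_i}$-invariant set of tuples of $\mathcal B$ avoiding $W_i$;
3. every tuple of $S_{i+1}$ that avoids $W_i$ belongs to $S_i$.

The chain is *proper* if some tuple of $\mathcal B$ avoiding $W_0$ is not in $S_0$. We call **F** *chain-free* if it has no proper chain.

Nested intervals in a dense order form a proper chain. So does a single infinite class of a nontrivial invariant equivalence relation, named each time by a new representative.

**Theorem 1.** *Suppose that a minimal $G$-flow contains two disjoint nonempty open sets with disjoint supports $A$ and $B$. Then there is a proper chain on the orbit of an enumeration of $B$.*

**Theorem 2.** *Let **F** be chain-free and let $X$ be a minimal $G$-flow. If $O_1,\dots,O_m\subset X$ are nonempty open sets with pairwise disjoint supports, then $O_1\cap\dots\cap O_m\ne\emptyset$.*

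**Theorem 3.** *Let **F** be chain-free.*

*(i) Let **A** be finite, and let $e_1,\dots,e_m$ be embeddings of **A** in **F** with pairwise disjoint images. For every finite colouring of the embeddings of **A** in **F**, there is $g\in G$ such that $ge_1,\dots,ge_m$ have the same colour.*

*(ii) Every minimal $G$-flow is weakly mixing, and every tame minimal $G$-flow is a single point.*

In (i) the structure induced on the union of the images is arbitrary. In particular, every vertex has Ramsey degree one.

Theorem 2 is a topological counterpart of a theorem of Jahel and Tsankov [JT], based on [T]. For an ω-categorical structure with no algebraicity and weak elimination of imaginaries, they show that in an ergodic measure-preserving action, events with disjoint supports are independent. Their hypotheses do not suffice for minimal flows, as the circular digraphs of [NVT] show (Section 6). The density argument of Section 3 is in the spirit of the indivisibility proofs of Komjáth and Rödl [KR] and of El-Zahar and Sauer [ES]. Here it is applied to open subsets of a flow, which allows it to be iterated.

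## 2. Supports

Any finite set containing a support of $O$ is a support of $O$. If $A$ supports $O$ and $B$ supports $P$, then $gA$ supports $gO$, and $A\cup B$ supports $O\cap P$.

**Proposition 1.** *In any $G$-flow, the open sets with a support form a basis.*

*Proof.* Let $x\in U$ with $U$ open. By continuity there are a finite $A$ and an open $V\ni x$ with $G_A\cdot V\subset U$. The open set $G_A\cdot V$ has support $A$. ∎

The next fact is a special case of Neumann's lemma.

**Proposition 2.** *If $Z,U,V$ are finite and $U\cap Z=\emptyset$, there is $h\in G_Z$ with $hU\cap V=\emptyset$.*

*Proof.* Move the points of $U$ out of $V$ one at a time, fixing $Z$ and the points already moved. At each step the relevant orbit is infinite. ∎

**Proposition 3.** *Let $X$ be minimal, let $O,P$ be nonempty open sets, let $B$ support $P$, and let $V$ be finite. There is $g\in G$ with $gB\cap V=\emptyset$ and $gP\cap O\neq\emptyset$.*

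*Proof.* By minimality and compactness, $X=g_1P\cup\dots\cup g_mP$ for some $g_j\in G$. Choose $h\in G$ moving $\bigcup_j g_jB$ off $V$. The sets $hg_jP$ still cover $X$, so one of them meets $O$. ∎

## 3. Minimality and propagation

The following proposition is the main step. It says that an open condition on $A$ is always available once a suitable condition is imposed elsewhere.

**Proposition 4.** *Let $X$ be minimal, let $O$ be a nonempty open set with support $A$, and let $V\supset A$ be finite. There are a finite set $W$ disjoint from $V$ and a nonempty open set $O'$ with support $W$ such that*

$(\ast)$ *every nonempty open subset of $O'$ that has a support disjoint from $A$ meets $O$.*

*Proof.* Write $X=g_1O\cup\dots\cup g_mO$, and put $V^*=\bigcup_j g_jV$. Suppose that the proposition fails. We construct nonempty open sets
$$X=P_0\supset P_1\supset\dots\supset P_m$$
such that $P_j$ has a support $U_j$ disjoint from $V^*$, and $P_j\cap g_jO=\emptyset$ for $j\geq1$. Then $P_m$ misses every $g_jO$, which is absurd.

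Take $U_0=\emptyset$. Given $P_{j-1}$ and $U_{j-1}$, put
$$O'=g_j^{-1}P_{j-1},\qquad W=g_j^{-1}U_{j-1}.$$
The set $W$ supports $O'$ and is disjoint from $g_j^{-1}V^*$, hence from $V$. So $(\ast)$ fails for $O'$: there is a nonempty open $Q\subset O'$, disjoint from $O$, with a support $U$ disjoint from $A$. Enlarging $U$, we may assume that $U\supset W$.

By Proposition 2, some $h\in G_{W\cup A}$ moves $U\smallsetminus W$ off $g_j^{-1}V^*$. This $h$ preserves both $O'$ and $O$. Hence $hQ\subset O'$ and $hQ\cap O=\emptyset$. Moreover $hQ$ has the support $hU=W\cup h(U\smallsetminus W)$, which is disjoint from $g_j^{-1}V^*$. Set $P_j=g_jhQ$ and $U_j=g_jhU$. ∎

## 4. Chains and independence

*Proof of Theorem 1.* Let $O,P$ be disjoint nonempty open sets with disjoint supports $A,B$. Put $O_0=O$ and $W_0=A$. Given $O_i$ and $W_i$, apply Proposition 4 with $V=W_0\cup\dots\cup W_i$, and call the result $O_{i+1}$, $W_{i+1}$. The sets $W_i$ are pairwise disjoint, and every nonempty open subset of $O_{i+1}$ with a support disjoint from $W_i$ meets $O_i$.

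Let $b$ enumerate $B$, and let $\mathcal B$ be its orbit. For $c=gb\in\mathcal B$ put $P_c=gP$. This depends only on $c$, since $B$ supports $P$. Define
$$S_i=\{c\in\mathcal B:\ c\text{ avoids }W_i\text{ and }P_c\cap O_i\ne\emptyset\}.$$
This set is nonempty by Proposition 3. It is $G_{W_i}$-invariant because $W_i$ supports $O_i$.

Suppose that $c\in S_{i+1}$ avoids $W_i$. Then $P_c\cap O_{i+1}$ is a nonempty open subset of $O_{i+1}$. It is supported by $W_{i+1}$ together with the entries of $c$, and that set is disjoint from $W_i$. So $P_c\cap O_{i+1}$ meets $O_i$, and $c\in S_i$.

Thus $(W_i,S_i)_i$ is a chain. It is proper, because $b$ avoids $W_0$ and $P_b\cap O_0=\emptyset$. ∎

*Proof of Theorem 2.* The case $m=2$ is Theorem 1. In general, $O_1\cap\dots\cap O_{m-1}$ is nonempty by induction, and it has a support disjoint from the given support of $O_m$. ∎

*Proof of Theorem 3.* (i) Let $\chi$ be a colouring with $k$ colours, viewed as a point of the flow $[k]^{\mathrm{Emb}(\mathbf A,\mathbf F)}$. Choose a minimal subflow $X\subset\overline{G\cdot\chi}$ and a colour $r$ taken by some point of $X$. By homogeneity, each set
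$$O_i=\{\xi\in X:\xi(e_i)=r\}$$
is nonempty. It is open and supported by the image of $e_i$. By Theorem 2, some $\xi\in X$ gives every $e_i$ the colour $r$. Some translate of $\chi$ agrees with $\xi$ on $e_1,\dots,e_m$, which is the assertion.

(ii) Let $X$ be minimal, and let $U,U',V,V'$ be nonempty open sets. By Proposition 1 we may shrink them so that they have a common support $A$. Choose $g$ with $gA\cap A=\emptyset$. By Theorem 2, $gU$ meets $V$ and $gU'$ meets $V'$. So $X$ is weakly mixing.

Recall that $X$ is *tame* if no continuous real function on $X$ has an independent sequence of translates [GM]. Here a sequence $(f_n)$ is *independent* if there are $s<t$ such that, for all disjoint finite $I,J\subset\mathbb N$, some point satisfies $f_n<s$ for all $n\in I$ and $f_n>t$ for all $n\in J$.

Suppose that $X$ has more than one point. Choose a continuous $f$ taking the values $0$ and $1$. Choose nonempty open sets $U\subset\{f<1/3\}$ and $V\subset\{f>2/3\}$ with a common support $A$, and elements $g_n$ such that the sets $g_nA$ are pairwise disjoint. By Theorem 2,
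$$\bigcap_{n\in I}g_nU\ \cap\ \bigcap_{n\in J}g_nV\neq\emptyset$$
for all disjoint finite $I,J$. So the functions $x\mapsto f(g_n^{-1}x)$ are independent, and $X$ is not tame. ∎

## 5. Chain-free structures

Write $b\equiv_W c$ when $b$ and $c$ lie in the same $G_W$-orbit.

**Proposition 5.** *Suppose that there is $L$ with the following property. Whenever $W_0,\dots,W_L$ are pairwise disjoint finite sets, and $b,c$ are tuples in one $G$-orbit avoiding all of them, there are tuples $b=b_0,b_1,\dots,b_{L+1}=c$ avoiding all of them with $b_i\equiv_{W_i}b_{i+1}$ for $0\le i\le L$. Then **F** is chain-free.*

*Proof.* Let $(W_i,S_i)_i$ be a chain, let $b$ avoid $W_0$, and let $c\in S_L$. Moving $b$ by $G_{W_0}$ and $c$ by $G_{W_L}$, we may assume that both avoid $W_0,\dots,W_L$. Take $b_0,\dots,b_{L+1}$ as in the hypothesis.

If $b_{i+1}\in S_i$, then $b_i\in S_i$ by invariance, and so $b_i\in S_{i-1}$ when $i\geq1$. Starting from $b_{L+1}\in S_L$, we obtain $b\in S_0$. Hence the chain is not proper. ∎

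In each of the following cases, the new tuples can be chosen off the sets $W_i$ by Proposition 2.

**Disjoint 3-amalgamation.** Suppose that any two types of a tuple over disjoint finite sets, which avoid those sets and agree over $\emptyset$, have a common realization. Then $L=1$ works. This covers the random hypergraphs and the generic two-graph.

**Free amalgamation.** Choose $b_1\equiv_{W_0}b$ and $b_2\equiv_{W_2}c$ so that no relation links $b_1$ or $b_2$ with $W_1$. Then $b_1\equiv_{W_1}b_2$, so $L=2$ works.

**Metric spaces with distances $1,\dots,\delta$.** Shortest-path amalgamation, truncated at $\delta$, has the following effect. If all distances from a tuple to $W_i$ are at least $d$, we can keep its type over $W_i$ and make all its distances to a neighbouring layer $W_{i\pm1}$ at least $\min(d+1,\delta)$.

Starting from $b$ at $W_0$ and from $c$ at $W_{2\delta-2}$, we reach two tuples all of whose distances to $W_{\delta-1}$ equal $\delta$. These have the same type over $W_{\delta-1}$. So $L=2\delta-2$ works.

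## 6. The circular directed graphs S(2) and S(3)

The digraphs **S**(2) and **S**(3) of [NVT] have no algebraicity. Fix a short arc and a sequence of strictly nested closed arcs inside it, with endpoints $u_i,v_i$ in the structure. Put $W_i=\{u_i,v_i\}$, and let $S_i$ be the set of vertices strictly between $u_i$ and $v_i$.

The set $S_i$ consists of the vertices $x$ with $u_i\to x\to v_i$ and $u_i\to v_i$, so it is $G_{W_i}$-invariant. The sets $S_i$ decrease, and they form a proper chain.

The conclusion of Theorem 2 fails for both digraphs. In the universal minimal flows computed in [NVT], a point is a partition into two or three parts, each linearly ordered by the arc relation. For a vertex $x$, the condition that $x$ lies in the first part defines a nonempty open set with support $\{x\}$.

- In **S**(2), the three sets attached to a cyclic triangle have empty intersection.
- In **S**(3), the two sets attached to a non-adjacent pair are disjoint.

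Theorem 1 says that every such failure, in any arity, comes with a proper chain.

## 7. The scope of the hypotheses

Chain-freeness is sufficient for Theorem 2 but not necessary. The order $(\mathbb Q,<)$ has proper chains, while its only minimal flow is a point.

Disjointness cannot be dropped from Theorem 3(i), even after adding a linear order. The generic two-graph is chain-free. Represent it by a graph, so that its hyperedges are the triples spanning an odd number of edges, and colour pairs by adjacency. On a monochromatic set all triples have the same parity. Hence no substructure containing both a hyperedge and a non-hyperedge is monochromatic.

A proof that overlapping copies have finite Ramsey degree therefore needs a further argument. We do not know whether every chain-free structure in a finite relational language has a precompact Ramsey expansion. The example of [BHK] does not decide this, since nested cones in either of its trees form a proper chain.
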